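\documentclass[preprint,amsmath,amssymb]{revtex4}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\pO}{{\partial\Omega}}
\newcommand{\pf}{\noindent{\bf Proof.} }
\newcommand{\eop}{\hfill$\Box$\medskip}

\begin{document}

\title{On the ground state energy for a magnetic Schr\"odinger operator with a strong De\,Gennes boundary condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the semiclassical magnetic Schr\"odinger operator in a planar domain, with a constant field and a positive De\,Gennes coefficient $h^\alpha\gamma$. For $0<\alpha<\frac12$, Kachmar's asymptotics reduces to $\mu^{(1)}\sim h$, and he left open the localization of the ground states. We find an equivalent of the exponentially small difference $h-\mu^{(1)}$ in this whole range, with no non-degeneracy hypothesis, and we solve the localization problem. The exponent comes from an obstacle problem. For $\alpha\le0$ we find the exponential rate and the transition to the Dirichlet behavior.
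\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\mathbb R^2$ be open, bounded and connected, with smooth boundary. We think of it as the cross section of a superconducting cylinder in an axial magnetic field. Following De\,Gennes \cite{dG}, contact with a normal metal is described by a Robin condition with a positive coefficient. In a strong field, the stability of the normal state is then governed by the form
\begin{equation}
H^1(\Omega)\ni u\mapsto q_h(u)=\|(h\nabla-iA)u\|^2_{L^2(\Omega)}+h^{1+\alpha}\int_\pO\gamma|u|^2ds ,\qquad h\to0 .
\end{equation}
Here $A\in C^\infty(\overline\Omega;\mathbb R^2)$, $\curl A=1$, $\gamma\in C^\infty(\pO;\mathbb R)$, and $\alpha$ measures the strength of the contact. We write $\mu^{(1)}(h)\le\mu^{(2)}(h)\le\dots$ for the eigenvalues of $q_h$, and $\gamma_0=\min\gamma$.

The case $\gamma=0$ was treated by Helffer--Morame \cite{HM} and Fournais--Helffer \cite{FH}, among others. For $\alpha>0$, the main theorem of Kachmar \cite{K06} is
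\begin{equation}\label{Ka}
\mu^{(1)}(h)=h\,\Theta(h^{\alpha-1/2}\gamma_0)(1+o(1)),
\end{equation}
where $\Theta(g)<1$ is the ground state energy in the half-plane for $h=1$ and $\gamma\equiv g$. This gives the leading term of $h-\mu^{(1)}$, except when
\begin{equation}\label{reg}
0<\alpha<\tfrac12,\qquad\gamma_0>0 .
\end{equation}
In the regime (\ref{reg}) it says only that $\mu^{(1)}\sim h$, and the conclusion of Ref.~\onlinecite{K06} leaves open the localization of the ground states.

Kachmar \cite{K16} later refined (\ref{Ka}) for $\alpha<\frac12$ and a negative constant $\gamma$. Fahs, Le\,Treust, Raymond and V\~u\,Ng\d{o}c \cite{FLRV} described the spectrum for a constant coefficient, uniformly up to the Dirichlet condition, but in windows that stay away from the Landau levels. The eigenvalues below $h$ are counted by Fournais, Frank, Goffeng, Kachmar and Sundqvist \cite{FFGKS}, and in an annulus by Nasrallah and Al\,Moustafa \cite{NA}. For the Dirichlet ground state energy, Helffer and Sundqvist \cite{HS} proved
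\begin{equation}\label{Dir}
h\log(\lambda^D(h)-h)\to-2\max\phi,\qquad\text{where }-\Delta\phi=1,\quad\phi|_\pO=0 ,
\end{equation}
and Barbaroux, Le\,Treust, Raymond and Stockmeyer \cite{BLRS} found the order of the prefactor under generic assumptions. None of these works gives the size of $h-\mu^{(1)}$ in the regime (\ref{reg}). That is the purpose of this paper.

Let $t(x)=\operatorname{dist}(x,\pO)$, let $s$ be the arclength (with $\Omega$ on the left), and let $\kappa$ be the curvature (equal to $1$ for the unit disc). For $S>0$, let $w_S$ minimize $\int_\Omega(\frac12|\nabla w|^2-w)$ among the $w\in H^1_0(\Omega)$ with $w\le S$. We put
\begin{equation}
p_S=\partial_tw_S|_\pO,\qquad S_h=\max\{S\in\,]0,\max\phi];\ p_S\le h^\alpha\gamma\text{ on }\pO\}.
\end{equation}
For small $S$, the set $\omega_S=\{w_S<S\}$ is a thin collar between $\pO$ and a smooth free boundary $\Gamma_S$ (Appendix~\ref{App}). Let $y_S$ be harmonic in $\omega_S$, equal to $0$ on $\pO$ and to $1$ on $\Gamma_S$, and let $\rho_S=\partial_ty_S|_\pO$. We parametrize $\pO$ by $d\sigma=\rho_{S_h}ds$, and we denote by $E_n(h)$ the $n$-th eigenvalue, in $L^2(\pO,d\sigma)$, of
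\begin{equation}
\mathcal H=\tfrac12e^{-2D_\sigma}+D_\sigma+V,\qquad D_\sigma=-i\partial_\sigma,\qquad V=\frac{h^\alpha\gamma-p_{S_h}}{h\,\rho_{S_h}}\ge0 .
\end{equation}

Our main result is the following.

\begin{thm}\label{T1}
Assume (\ref{reg}). For each $n\ge1$, as $h\to0$,
\begin{equation}\label{main}
h-\mu^{(n)}(h)=\frac{h^{3/2-\alpha}}{2\sqrt\pi\,\gamma_0}\exp\Big(-\frac{2S_h}h-2E_n(h)\Big)(1+o(1)).
\end{equation}
Moreover,
\begin{equation}\label{SE}
2S_h=\min_\pO\big(h^{2\alpha}\gamma^2+\tfrac23h^{3\alpha}\kappa\gamma^3\big)+\mathcal O(h^{4\alpha}),\qquad 0\le E_n(h)-\tfrac12\le C_nh^{(4\alpha-1)/3}.
\end{equation}
\end{thm}

Together with (\ref{Ka}), this gives an equivalent of $h-\mu^{(1)}$ for every $\alpha>0$ and every smooth $\gamma$. Nothing is assumed on the minima of $\gamma$ or on the topology of $\Omega$. For $\frac14<\alpha<\frac12$ the formula reads
$$h-\mu^{(n)}(h)\sim\frac{h^{3/2-\alpha}}{2e\sqrt\pi\,\gamma_0}\exp\Big(-\min_\pO\big(h^{2\alpha-1}\gamma^2+\tfrac23h^{3\alpha-1}\kappa\gamma^3\big)\Big).$$

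The next theorem compares $\Omega$ with the half-plane. Let $\kappa_0=\min\{\kappa(x);\ \gamma(x)=\gamma_0\}$.

\begin{thm}\label{T2}
Assume (\ref{reg}). Then
$$h-\mu^{(1)}(h)=h\big(1-\Theta(h^{\alpha-1/2}\gamma_0)\big)\exp\Big(-\big(\tfrac23\gamma_0^3\kappa_0+o(1)\big)h^{3\alpha-1}\Big).$$
\end{thm}

So the half-plane gives the right equivalent of $h-\mu^{(1)}$ when $\alpha>\frac13$. It does not when $\alpha\le\frac13$ and $\kappa_0\ne0$.

In generic situations $E_n$ can be computed up to $o(1)$ for all $\alpha$. We denote by $-a_n$ the $n$-th zero of the Airy function and by $\gamma_{\rm E}$ Euler's constant.

\begin{thm}\label{T3}
Assume (\ref{reg}). Suppose either that $\gamma$ has a unique minimum $x_0$, or that $\gamma$ is constant and $\kappa$ has a unique minimum $x_0$, and that this minimum is non-degenerate. For small $h$, $V$ has a unique zero $x_h$, and $c_h=\frac12\partial_\sigma^2V(x_h)$ satisfies respectively
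$$c_h\sim\tfrac12\gamma_0^3\gamma''(x_0)h^{4\alpha-1}\qquad\text{or}\qquad c_h\sim\tfrac16\gamma_0^5\kappa''(x_0)h^{5\alpha-1}.$$
If $c_h\to0$, then $E_n\to\frac12$. If $c_h\to c\in\,]0,\infty[$, then $E_n$ tends to the $n$-th eigenvalue of $-c\,\partial_k^2+k+\frac12e^{-2k}$ in $L^2(\mathbb R)$. If $c_h\to\infty$, then
\begin{equation}\label{Airy}
E_n(h)=a_nc_h^{1/3}-\tfrac12\log(8c_h)+\gamma_{\rm E}+o(1).
\end{equation}
\end{thm}

The recursion in Appendix~\ref{App} determines $S_h$ and $c_h$ up to any power of $h$.

We turn to the normalized ground states $u_h$. As in Ref.~\onlinecite{K06}, we say that they are exponentially localized near a closed set $\mathcal B$, with exponent $\beta$, if for each neighborhood $\mathcal V$ of $\mathcal B$ there is $C$ such that $\|u_h\|_{L^2(\Omega\setminus\mathcal V)}\le C\exp(-h^{-\beta}/C)$ for small $h$.

\begin{thm}\label{T4}
Assume (\ref{reg}). The ground states are exponentially localized near $\mathcal B_1=\{\gamma=\gamma_0\}$ with $\beta=\alpha$, and near $\mathcal B_2=\{\gamma=\gamma_0,\ \kappa=\kappa_0\}$ with $\beta=\min(\alpha,\frac{1-\alpha}2)$. For every $\eta>0$, the mass of $u_h$ in $\{|t-\gamma_0h^\alpha|<\eta h^\alpha\}$ tends to $1$.
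\end{thm}

Thus the ground states lie many magnetic lengths $h^{1/2}$ away from the boundary, and they select the \emph{minimal} curvature. For $\alpha=\frac12$ and a large constant $\gamma$, the latter effect was found in Ref.~\onlinecite{FLRV}.

The last theorem goes beyond the range $\alpha>0$ of (\ref{Ka}).

\begin{thm}\label{T5}
Let $\gamma_0>0$. For all $\alpha\in\mathbb R$ and $h>0$, we have $\mu^{(1)}(h)\ge h(1-e^{-2S_h/h})$. For small $h$:\\
(a) if $\alpha=0$ and $\gamma<|\nabla\phi|$ somewhere on $\pO$, then $\mu^{(1)}<h$;\\
(b) if $\alpha<0$, or if $\alpha=0$, $\gamma\ge|\nabla\phi|$ and $\gamma\not\equiv|\nabla\phi|$, then $\mu^{(1)}>h$.\\
In both cases $S_h$ equals a constant $S_*$ for small $h$, and $h\log|\mu^{(1)}(h)-h|\to-2S_*$.
\end{thm}

Several tools are borrowed. The identity (\ref{id0}) and its first order boundary operator come from Ref.~\onlinecite{FFGKS}. The minimization of a weighted $\bar\partial$-energy, one Fourier mode at a time, is inspired by Ref.~\onlinecite{BLRS}. Gaussian concentration of weighted holomorphic functions on the free boundary of an obstacle problem is known for planar orthogonal polynomials; see Hedenmalm--Wennman \cite{HW}. We also use H\"ormander's $\bar\partial$-method \cite{Ho} and weights of Combes--Thomas type \cite{CT}.

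Section~\ref{Mod} studies the model operators and proves Theorem~\ref{T3}. Section~\ref{Pr} proves Theorem~\ref{T1}. Section~\ref{Loc} deals with localization. Section~\ref{Cur} proves Theorem~\ref{T2} and the last case of Theorem~\ref{T4}, and Section~\ref{Neg} proves Theorem~\ref{T5}.

\section{\label{Mod}The model operators}

In Sections~\ref{Mod}--\ref{Cur} we assume (\ref{reg}) and take $h$ small. We fix $S=S_h$, drop the index $S$, and put
$$\delta=h^\alpha\gamma,\qquad m=\sqrt{2S},\qquad N=m^2/h .$$
We also fix $\chi\in C_0^\infty(]-1,1[;[0,1])$, equal to $1$ on $[-\frac12,\frac12]$.

\subsection{The half-plane}

We use the following facts from Section II of Ref.~\onlinecite{K06}. The number $\Theta(g)$ is the minimum over $\xi$ of the first eigenvalue of $-\partial_t^2+(t-\xi)^2$ on $\mathbb R_+$, with $\varphi'(0)=g\varphi(0)$. It is attained at $\xi=(g^2+\Theta(g))^{1/2}$, with a positive eigenfunction $\varphi_g$. Moreover $\Theta'(g)=\varphi_g(0)^2/\|\varphi_g\|^2$, and $\Theta(g)\to1$ as $g\to+\infty$.

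\begin{lem}\label{LG}
Write $\varphi_g=GF$, with $G=e^{-(t-\xi)^2/2}$ and $F(0)=1$. Then $0<F\le1$ and, as $g\to+\infty$,
$$1-\Theta\sim\frac{e^{-g^2}}{2e\sqrt\pi\,g},\qquad\Theta'\sim2g(1-\Theta),\qquad\|\varphi_g\|^2\to\sqrt\pi,\qquad\|GF'\|^2=o(1-\Theta).$$
\end{lem}
\pf We have $(G^2F')'=(1-\Theta)G^2F$ and $F'(0)=g-\xi$. Hence $-G^2F'(t)=(1-\Theta)\int_t^\infty G^2F$ decreases from $(\xi-g)e^{-\xi^2}$ to $0$. So $F\le1$. Since $\xi-g\sim1/(2g)$, we get on $[0,2\xi]$
$$1-F\le(\xi-g)\int_0^{2\xi}e^{(t-\xi)^2-\xi^2}dt=\mathcal O(g^{-2}).$$
Thus $\int G^2F$ and $\int G^2F^2$ tend to $\sqrt\pi$. The first three relations follow from $(1-\Theta)\int G^2F=(\xi-g)e^{-\xi^2}$. An integration by parts gives
\begin{equation}\label{1D}
\|GF'\|^2+(1-\Theta)\|\varphi_g\|^2=(\xi-g)\varphi_g(0)^2 ,
\end{equation}
that is, $\|GF'\|^2=(1-\Theta)\int G^2(F-F^2)$.\eop

\subsection{The boundary operator}

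By Appendix~\ref{App}, $\min(\delta-p)=0$ and $p=m-\kappa m^2/3+\mathcal O(m^3)$. Hence $m\sim\gamma_0h^\alpha$ and $N\sim\gamma_0^2h^{2\alpha-1}\to\infty$. The map $z\mapsto z^2+\frac23\kappa z^3$ is increasing for small $z>0$ and sends $p$ to $m^2+\mathcal O(m^4)$. This proves the first part of (\ref{SE}), and therefore
\begin{equation}\label{Nexp}
N=\gamma_0^2h^{2\alpha-1}+\big(\tfrac23\gamma_0^3\kappa_0+o(1)\big)h^{3\alpha-1},\quad
\delta-p=h^\alpha(\gamma-\gamma_0)+\tfrac{m^2}3(\kappa-\kappa_0+o(1)).
\end{equation}
By Proposition~\ref{PA}, we have in $C^\infty(\pO)$
\begin{equation}\label{Vlim}
m\rho\to1,\qquad \frac VN\to\frac\gamma{\gamma_0}-1,\qquad\text{and, if $\gamma$ is constant,}\quad\frac V{Nm}\to\frac{\kappa-\kappa_0}3 .
\end{equation}
In particular $|\partial_\sigma^jV|\le C_jNm^j$. In the variable $\sigma$, each component of $\pO$ is a circle of length $\ell\asymp1/m$. Fourier series are taken on each component separately. We put $\Sigma(k)=k+\frac12e^{-2k}$, and note that $\Sigma\ge\frac12$ and $\Sigma(k)\ge(|k|+e^{-2k})/C$.

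\begin{lem}\label{Lshift}
Let $\theta$ be real and locally constant on $\pO$, let $D=D_\sigma-\theta$ and $b\in\mathbb R$. The $n$-th eigenvalue of $H_b=\frac12e^{-2(D+b)}+D+V$ is $E_n-b+\mathcal O(m)$, uniformly in $\theta$ and $b$.
\end{lem}
\pf Conjugation by a suitable $e^{2\pi ij\sigma/\ell}$ turns $D+b$ into $D_\sigma+c$, where $|c|\le2\pi/\ell$ and the sign of $c$ can be prescribed. Then $H_b$ becomes $\frac12e^{-2c}e^{-2D_\sigma}+D_\sigma+V+c-b$. This is at most $\mathcal H-b+Cm$ if $c\ge0$, and at least $\mathcal H-b-Cm$ if $c\le0$.\eop

\begin{lem}\label{LE}
If $|\partial_\sigma^2V|\le R^3$ and $R/m\to\infty$, then $\frac12\le E_n\le\frac12+C_nR$.
\end{lem}
\pf The lower bound is clear. Put $\sigma=0$ at a zero of $V$, so that $V\le R^3\sigma^2$ for $|\sigma|\le\ell/2$. Take $f=\sum_{k\in2\pi\mathbb Z/\ell}\zeta(k/R)e^{ik\sigma}$, with $\zeta$ in a fixed $n$-dimensional subspace of $C_0^\infty(]0,1[)$. We have $|\sigma|\le\ell|e^{2\pi i\sigma/\ell}-1|$, and multiplication by $\ell(e^{2\pi i\sigma/\ell}-1)$ acts on Fourier coefficients as a difference quotient. Hence
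\begin{equation}\label{mom}
\int_{-\ell/2}^{\ell/2}\sigma^2|f|^2d\sigma\le CR^{-2}\|f\|^2 .
\end{equation}
Since $\Sigma\le\frac12+R$ on $[0,R]$, the min-max principle gives the upper bound.\eop

The choice $R^3=CNm^2$ proves the second part of (\ref{SE}). In particular $E_n=o(N^{1/3})$.

\subsection{Proof of Theorem \ref{T3}}

The assertions on $x_h$ and $c=c_h$ follow from (\ref{Vlim}). With $\sigma(x_h)=0$, we also get, for $|\sigma|\le\ell/2$,
\begin{equation}\label{Tay}
V=c\sigma^2+c'\sigma^3+\mathcal O(cm^2\sigma^4),\quad c'=\mathcal O(cm),\quad V\asymp c\sigma^2,\quad|\partial_\sigma^2V|\le Cc .
\end{equation}
The case $c\to0$ follows from Lemma~\ref{LE}. In the other cases put $R=c^{1/3}$. On the remaining components of $\pO$ we have $V\ge c/(Cm^2)\gg R$, so they can be discarded.

\emph{Step 1.} In the variable $x=R\sigma$, we have $R^{-1}\mathcal H=\Sigma_R(D_x)+V_R(x)$ on a circle whose length tends to infinity. Here $\Sigma_R(k)=\Sigma(Rk)/R\ge|k|/C$, $V_R\asymp x^2$, and $V_R\to x^2$ locally uniformly. Let $\Sigma_*=\lim\Sigma_R$. If $R\to\infty$, it equals $k$ for $k\geq0$ and $+\infty$ for $k<0$. We claim that $E_n/R$ tends to the $n$-th eigenvalue of the form $\Sigma_*(D_x)+x^2$ on $\mathbb R$.

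For the upper bound, periodize functions whose Fourier transforms are smooth and compactly supported in the interior of $\{\Sigma_*<\infty\}$. For the lower bound, note that the first $n$ eigenfunctions are bounded in $H^{1/2}$ and have bounded second moments. Along a subsequence they converge in $L^2(\mathbb R)$ to an orthonormal family. Let $f_h\to f$ be a fixed linear combination of them. The spectral measure of $D_x$ in the state $f_h$ converges weakly to that of $f$, because its Fourier transform, the autocorrelation of $f_h$, converges pointwise. By Fatou's lemma the energy of $f$ is at most the lower limit of the energies of $f_h$. The min-max principle proves the claim.

After a Fourier transformation, this settles the case of a finite limit, and gives $E_n/R\to a_n$ if $R\to\infty$.

\emph{Step 2.} Let $R\to\infty$. Put $k_0=\gamma_{\rm E}-\frac12\log(8c)$, $\hat E=k_0+a_nR$, $x=k-k_0$ and $z=2e^{-\gamma_{\rm E}-x}$, so that $cz^2=\frac12e^{-2k}$. Let $B(x)=K_0(z)$, where $K_0$ is the modified Bessel function. Then $B''=z^2B$. Also $B-x=\mathcal O(xe^{-2x})$ at $+\infty$, and $B$ decays faster than any exponential at $-\infty$, in both cases with all derivatives.

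Let $\mathcal A(y)={\rm Ai}(y-a_n)$ and $\psi=\mathcal A(B/R)$. With $y=B/R$,
$$(-c\partial_k^2+\Sigma-\hat E)\psi=\big[x-B'^2B-a_nR(1-B'^2)\big]\psi+cz^2\big(\mathcal A(y)-y\mathcal A'(y)\big).$$
Since $|\mathcal A|\le Cy$ and $|\mathcal A-y\mathcal A'|\le Cy^3$ for $y\ge0$, the right side is $\mathcal O(e^{-|x|})$, uniformly in $R$. Moreover $\|\psi\|^2\asymp R$, and the chain rule gives $\|\psi^{(j)}\|\le C_j/R$ for $j\ge2$.

Let $v(\sigma)$ be the normalized inverse Fourier transform of $k\mapsto\psi$. Then $|v|$ is even, because $\psi$ is real, and $\|\sigma^jv\|\le C_jc^{-1/2}$ for $j\ge2$. Put $f=\sum_{j\in\mathbb Z}v(\cdot+j\ell)$. On $[-\ell/2,\ell/2]$ the terms $j\ne0$ contribute $\mathcal O(h^\infty)$ in $L^2$, and the same holds for the periodization of $c\sigma^2v$. Parseval's formula therefore gives
$$(\mathcal H-\hat E)f=(V-c\sigma^2)v+\mathcal O_{L^2}(R^{-1/2}).$$
By (\ref{Tay}) and parity, $\langle(V-c\sigma^2)v,v\rangle=\mathcal O(m^2)$ and $\|V^{-1/2}(V-c\sigma^2)v\|=\mathcal O(m)$. As $\mathcal H\ge V+\frac12$, we obtain
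$$\langle(\mathcal H-\hat E)f,f\rangle\to0,\qquad\|\mathcal H^{-1/2}(\mathcal H-\hat E)f\|\to0 .$$
Let $f^{(j)}$ be the coefficients of $f$ in an eigenbasis of $\mathcal H$. By Step 1, $|E_j-\hat E|\ge E_j/C$ for $j\ne n$. So the second limit gives $\sum_{j\ne n}|E_j-\hat E||f^{(j)}|^2\to0$ and $|f^{(n)}|\to1$. The first limit then gives (\ref{Airy}).\eop

\section{\label{Pr}Proof of Theorem \ref{T1}}

\subsection{Cauchy--Riemann operators}

For a Lipschitz vector field $a$, let $\Pi_a=-ih\nabla-a$ and $L_a=\Pi_{a,1}+i\Pi_{a,2}$. On $\pO$, with unit tangent $\mathbf t$, let $j_a(v)={\rm Re}(\bar v\,\mathbf t\cdot\Pi_av)$. Green's formula gives (cf. Ref.~\onlinecite{FFGKS})
\begin{equation}\label{id0}
\|\Pi_av\|^2-h\int_\Omega(\curl a)|v|^2=\|L_av\|^2+h\int_\pO j_a(v)\,ds .
\end{equation}
For $v\in H^1(\Omega)$, the last term is an $H^{1/2}$--$H^{-1/2}$ pairing. In particular,
$$Q(u):=q_h(u)-h\|u\|^2=\|L_Au\|^2+\mathfrak b(u),\qquad\mathfrak b(u):=h\int_\pO\big(j_A(u)+\delta|u|^2\big)ds .$$
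Let $W\in C^{1,1}(\overline\Omega)$ be real and vanish on $\pO$. If $u=e^{W/h}v$ and $a=A+(-\partial_2W,\partial_1W)$, then
\begin{equation}\label{conj}
\curl a=1+\Delta W,\qquad L_Au=e^{W/h}L_av,\qquad j_A(u)=j_a(v)-\partial_tW|v|^2 .
\end{equation}

\begin{lem}\label{LH}
Suppose that $a$ is smooth near $\pO$, and that $\curl a$ is nonnegative and equal to a constant near $\pO$. Extend $a$, with the same constant curl, to a fixed small neighborhood $\Omega'$ of $\overline\Omega$. If $f\in L^2(\Omega')$ vanishes outside $\{\curl a\ge B_0\}$, where $B_0>0$, there is $z\in H^1_{\rm loc}(\Omega')$, linear in $f$, with $L_az=f$ and $\|z\|^2\le(2hB_0)^{-1}\|f\|^2$.
\end{lem}
\pf The extension exists because, near a component of $\pO$, $a$ is the sum of a linear field, a multiple of $\nabla s$ and the gradient of a smooth function. For $\varphi\in C_0^\infty(\Omega')$ we have $\|L_a^*\varphi\|^2=\|L_a\varphi\|^2+2h\int(\curl a)|\varphi|^2$. So $|\langle f,\varphi\rangle|\le(2hB_0)^{-1/2}\|f\|\|L_a^*\varphi\|$. The Riesz theorem and the ellipticity of $L_a$ give $z$.\eop

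We use two systems of coordinates, both justified by Proposition~\ref{PA}.

\emph{In the collar.} Extend $\sigma$ so that $\sigma+iy$ is holomorphic. Each component of $\omega$ becomes $(\mathbb R/\ell\mathbb Z)\times\,]0,1[$, and $dx=(1+o(1))m^2d\sigma dy$. For $W=w$, the field $a$ is closed in $\omega$. So $a=h\nabla\varpi+h\theta\nabla\sigma$, with $\theta$ locally constant. Write $u=e^{w/h+i\varpi}f$, $f_y=f(\cdot,y)$ and $D=D_\sigma-\theta$. With norms of $f_y$ taken in $L^2(d\sigma)$, (\ref{conj}) gives
\begin{gather}
\int_\omega|L_Au|^2=h^2\iint e^{2w/h}|(\partial_y+D)f|^2d\sigma dy,\qquad\mathfrak b(u)=h^2\langle(D+V)f_0,f_0\rangle,\label{col}\\
\int_\Gamma|u|^2=(1+o(1))\,me^N\|f_1\|^2 .\label{col2}
\end{gather}

\emph{Near $\Gamma$.} Let $\mathsf s$ be the arclength of $\Gamma$, $\varkappa=\mathcal O(1/m)$ its curvature, and $\tau\in\,]-m/2,m/2[$ the signed distance to $\Gamma$, positive outside $\omega$. In the usual normal gauge, $u$ becomes $U(\mathsf s,\tau)$ and the components of $\Pi_A$ become $-ih\partial_\tau$ and
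\begin{equation}\label{tub}
\Pi_{\mathsf s}=(1-\varkappa\tau)^{-1}\big(h\mathsf D+\tau-\tfrac12\varkappa\tau^2\big),\qquad\text{with}\quad|L_Au|=|(h\partial_\tau+\Pi_{\mathsf s})U| .
\end{equation}
Here $\mathsf D$ is $-i\partial_{\mathsf s}$ plus a real constant on each component.

Finally we set
$$\Lambda(b)=\frac{h^{3/2}}{2\sqrt\pi\,m}e^{-N-2b},\qquad\mathcal T=\{|\tau|<N^{1/8}h^{1/2}\}.$$
In the rest of this section $\eta\in\,]0,\frac1{10}[$ is fixed, and $h$ is small depending on $\eta$ and $n$.

\subsection{Upper bound}

\begin{prop}\label{UB}
We have $\mu^{(n)}\le h-\Lambda(E_n+3\eta)$.
\end{prop}
\pf Let $b=E_n+2\eta\in[0,N^{2/5}]$. By Lemma~\ref{Lshift}, the first $n$ eigenvalues of $H_b$ lie in $[-b,-\eta]$. Let $f_0$ be a unit vector in the span of their eigenfunctions. Since $H_b=\Sigma(D+b)-b+V$ and $V\le CN$, we have $\|Df_0\|+\|e^{-2(D+b)}f_0\|\le CN$. Put $f_y=e^{-yD}f_0$ and $\nu=e^{-b}\|f_1\|\le CN^{1/2}$. Distinguishing $|k|\le2N^{2/5}$, $k>2N^{2/5}$ and $k<-2N^{2/5}$, we find
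$$k^2e^{-2(k+b)}\le4N^{4/5}e^{-2(k+b)}+1+N^{-2}e^{-4(k+b)} .$$
Hence
\begin{equation}\label{Df1}
e^{-b}\|Df_1\|\le CN^{2/5}(\nu+1).
\end{equation}

\emph{The trial function.} In $\omega$, let $u^0=e^{w/h+i\varpi}f$, so that $L_Au^0=0$ there. Continue it for $\tau>0$ by $U(\mathsf s,\tau)=U(\mathsf s,0)e^{-\tau^2/2h}\chi(2\tau/m)$, and then by zero. Then $u^0\in H^1(\Omega)$. Let $Z=\sqrt{\pi h}\,me^{N+2b}$. By (\ref{col2}), the mass of $u^0$ outside $\omega$ is $(\frac12+o(1))Z\nu^2$.

In $\omega$, Proposition~\ref{PA} gives $2w/h\le N-N'(1-y)^2$ with $N'\sim N$. The integral $\int_0^1e^{-N'(1-y)^2-2ky}dy$ is at most $(\frac12+o(1))\sqrt{\pi/N}\,e^{-2k}$ for $k\le N^{1/4}$, and it is $o(N^{-1/2})$ for $k>N^{1/4}$, uniformly in $k$. Summing over the Fourier modes and adding the two parts,
\begin{equation}\label{norm0}
\|u^0\|^2\le Z\big((1+o(1))\nu^2+o(1)\big).
\end{equation}
For $\tau>0$, (\ref{tub}) gives
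$$|L_Au^0|\le C\big(h|\mathsf DU(\mathsf s,0)|+m^{-1}(h+\tau^2)|U(\mathsf s,0)|\big)e^{-\tau^2/2h}.$$
On $\Gamma$ we have $\nabla w=0$, so $|\mathsf DU(\cdot,0)|=e^{N/2}|\nabla y||Df_1|$. With (\ref{Df1}) we get
\begin{equation}\label{err}
\|L_Au^0\|^2\le ChN^{-1/5}Z(\nu+1)^2 .
\end{equation}

\emph{The correction.} We remove this error with a weight steeper than $w$, so that the boundary values hardly change. Extend $y$ across $\Gamma$ as a $C^2$ function with $|\nabla^jy|\le Cm^{-j}$, $j=1,2$. Let $\tilde y=y$ in $\omega$ and $\tilde y=1+(y-1)\chi(h^{-1/2}\tau)$ outside. Outside $\omega$ we have $|\tilde y-1|+h|\Delta\tilde y|\le CN^{-1/2}$.

Take $W=w+hb'\tilde y$, where $b'=c_0N^{1/2}$ and $c_0>0$ is a small constant. Then $1+\Delta W$ vanishes in $\omega$ and is at least $\frac12$ elsewhere. Moreover $W/h\le N/2+b'+C$ in $\Omega$, and $W/h\ge N/2+b'-C$ outside $\omega$. Apply Lemma~\ref{LH} to $e^{-W/h}L_Au^0$, extended by zero, and to the field $a$ associated with $W$. Then $u^1=e^{W/h}z$ satisfies $L_Au^1=L_Au^0$, and (\ref{err}) gives
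$$\|u^1\|^2\le CN^{-1/5}Z(\nu+1)^2,\qquad\|z\|_{L^2(\Omega')}\le h^{-C}e^{b-b'}=\mathcal O(h^\infty).$$
In each disc of radius $m/2$ centered on $\pO$, $z$ is holomorphic up to a change of gauge. By Cauchy's estimates, $u^1$ and $\Pi_Au^1$ are $\mathcal O(h^\infty)$ on $\pO$.

Let $u=u^0-u^1$. It satisfies (\ref{norm0}) and $L_Au=0$. By (\ref{col}),
$$h^{-2}Q(u)=\langle H_bf_0,f_0\rangle-\tfrac12\nu^2+\mathcal O(h^\infty)\le-\eta-\tfrac12\nu^2+\mathcal O(h^\infty).$$
Since $\Lambda(b+\eta)Z=\frac12h^2e^{-2\eta}$, we obtain $Q(u)+\Lambda(b+\eta)\|u\|^2<0$. The map $f_0\mapsto u$ is linear, and this inequality shows that it is injective. The min-max principle finishes the proof.\eop

\subsection{Lower bound}

The constant $\sqrt\pi$ in (\ref{main}) comes from the following trace inequality.

\begin{lem}\label{Ltr}
For all $u\in H^1(\Omega)$, we have $\sqrt{\pi h}\int_\Gamma|u|^2\le(1+\eta)\int_{\mathcal T}|u|^2+C_\eta h^{-1}\|L_Au\|^2$.
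\end{lem}
\pf For $\xi\in\mathbb R$ and compactly supported $\varphi\in H^1(\mathbb R)$,
\begin{equation}\label{tr1}
\sqrt{\pi h}\,|\varphi(0)|^2\le(1+\tfrac\eta2)\|\varphi\|^2+C_\eta h^{-1}\|(h\partial_\tau+\tau+\xi)\varphi\|^2 .
\end{equation}
Indeed, by scaling we may take $h=1$. The projection of $\varphi$ on $e^{-(\tau+\xi)^2/2}$ is bounded pointwise by $\pi^{-1/4}\|\varphi\|$. By the spectral gap of the harmonic oscillator, the remainder has $H^1$ norm at most $C\|(\partial_\tau+\tau+\xi)\varphi\|$.

Let $\psi=\chi(N^{-1/8}h^{-1/2}\tau)u$, and let $U$ represent $\psi$. By (\ref{tub}),
$$|(h\partial_\tau+\tau+h\mathsf D)U|\le|L_A\psi|+CN^{-3/8}|\Pi_A\psi|+CN^{-1/4}h^{1/2}|\psi| .$$
We have $\|\Pi_A\psi\|^2=\|L_A\psi\|^2+h\|\psi\|^2$ and $\|L_A\psi\|\le\|L_Au\|+o(h^{1/2})\|u\|_{L^2(\mathcal T)}$. The Jacobian is $1+o(1)$ in $\mathcal T$. It remains to apply (\ref{tr1}) to each Fourier mode of $U$.\eop

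\begin{prop}\label{LB}
We have $\mu^{(n)}\ge h-\Lambda(E_n-4\eta)$. Moreover, for $u\in H^1(\Omega)$ and $b\in[0,N^{2/5}]$,
\begin{gather}
\tfrac45\|L_Au\|^2+\Lambda(b-2\eta)\int_{\mathcal T}|u|^2+\mathfrak b(u)\ge h^2\int_\pO\big(V+\tfrac12-b\big)|u|^2d\sigma,\label{pot}\\
Q(u)+\Lambda(E_1-4\eta)\int_{\mathcal T}|u|^2\ge\frac\eta2h^2\int_\pO|u|^2d\sigma .\label{coer}
\end{gather}
\end{prop}
\pf \emph{Reduction to the boundary.} Denote the left side of (\ref{pot}) by $h^2\mathcal J$. We use Lemma~\ref{Ltr}, (\ref{col}), (\ref{col2}), the bound $w\ge Sy$, and $\Lambda(b-2\eta)=o(h)$. They give
$$\mathcal J\ge\tfrac34\iint e^{Ny}|(\partial_y+D)f|^2+\tfrac12e^{2\eta-2b}\|f_1\|^2+\langle(D+V)f_0,f_0\rangle .$$
On the mode $D=k$ we have $f_0=e^kf_1-\int_0^1e^{ky}(\partial_y+k)f\,dy$. The Cauchy--Schwarz inequality yields
\begin{equation}\label{J}
\mathcal J\ge\langle(T(D)+D+V)f_0,f_0\rangle,\qquad\frac1{T(k)}=\frac1{T_1(k)}+\frac43\int_0^1e^{(2k-N)y}dy,
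\end{equation}
where $T_1(k)=\frac12e^{2\eta}e^{-2(k+b)}$.

\emph{The symbol.} Let $M=N/4$. Define $\vartheta(k)\in\,]0,\frac\pi2[$ by $\tan^2\vartheta=T_1/M$, and let $G_1=\cos\vartheta$, $G_2=\sin\vartheta$. We claim that
$$T(k)\ge(M-k-N^{1/2})G_2(k)^2 .$$
This is trivial for $k\ge M$. For $k<M$ we have $T\ge T_1T_2/(T_1+T_2)$, with $T_2=\frac34(N-2k)\ge M$. Hence $T\ge MG_2^2$, which suffices if $k\ge-N^{1/2}$. If $k<-N^{1/2}$, then $T_1\ge\frac12e^{|k|}\ge2T_2$, so $T\ge\frac23T_2=N/2-k$. The claim is proved.

Since $T_1G_1^2=MG_2^2$ and $(1-e^{-2\eta})M-N^{1/2}\ge\eta M$, we deduce
\begin{equation}\label{symb}
T(k)+k\ge\big(k+\tfrac12e^{-2(k+b)}\big)G_1^2+\eta MG_2^2 .
\end{equation}
The right side is at least $\frac12-b$. This proves (\ref{pot}).

\emph{Localization in frequency.} Write $V=\sum_l\hat V_le^{il\sigma}$ and $G_j=G_j(D)$. From $|\hat V_l|\le C_jN(m/|l|)^j$ we get $\sum l^2|\hat V_l|\le CNm^2$ and $\sum_{|l|>1}|\hat V_l|=\mathcal O(h^\infty)$. The operator $V-G_1VG_1-G_2VG_2$ has the matrix elements
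$$\hat V_{k-k'}\big(1-\cos(\vartheta(k)-\vartheta(k'))\big).$$
As $\vartheta'=-G_1G_2$, both $|\vartheta'|$ and $|G_2'|$ are at most $G_2$. So the last factor is at most $C(k-k')^2G_2(k)G_2(k')$ when $|k-k'|\le1$. By Young's inequality and $V\ge0$,
$$V\ge G_1VG_1-CNm^2G_2^2-\mathcal O(h^\infty).$$
Now $Nm^2=o(M)$, so (\ref{J}) and (\ref{symb}) give
$$\mathcal J\ge\langle H_bG_1f_0,G_1f_0\rangle+\|G_2f_0\|^2-\mathcal O(h^\infty)\|f_0\|^2 .$$
Take $b=E_n-2\eta$. By Lemma~\ref{Lshift}, the $n$-th eigenvalue of $H_b$ is at least $\eta$. Hence $\mathcal J\ge\frac\eta2\|f_0\|^2$ whenever $G_1f_0$ is orthogonal to the first $n-1$ eigenfunctions. These are $n-1$ linear conditions on $u$. This proves the bound on $\mu^{(n)}$ and, for $n=1$, (\ref{coer}).\eop

\noindent{\bf Proof of Theorem~\ref{T1}.} Since $\eta$ is arbitrary, Propositions~\ref{UB} and \ref{LB} give $h-\mu^{(n)}\sim\Lambda(E_n)$, which is (\ref{main}). The estimates (\ref{SE}) were proved in Section~\ref{Mod}.\eop

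\section{\label{Loc}Localization of the ground state}

Let $u$ be a normalized ground state and $\lambda=h-\mu^{(1)}$. Then $\lambda\sim\Lambda(E_1)=e^{-N(1+o(1))}$ and $Q(u)=-\lambda$. Using (\ref{coer}), first with $\eta$ arbitrarily small and then with $\eta=\frac1{20}$, we get
\begin{equation}\label{mass}
\int_{\mathcal T}|u|^2\to1,\qquad h^2\int_\pO|u|^2d\sigma\le C\lambda .
\end{equation}
Since $t=m(1+o(1))$ in $\mathcal T$, this proves the last assertion of Theorem~\ref{T4}.

\begin{lem}\label{Ldec}
If $\Psi$ is real and $\mathcal O(1/m)$-Lipschitz, then $\|e^\Psi u\|_{L^2(t>4m)}\le Ce^{-2N}\|e^\Psi u\|_{L^2(t<4m)}$.
\end{lem}
\pf Let $t(x)>4m$. In the symmetric gauge centered at $x$, the mean of $u$ on the circle of radius $r$ about $x$ is the regular solution of the radial eigenvalue equation. It equals $u(x)e^{-z/2}\,{}_1F_1(\frac\lambda{2h};1;z)$, with $z=r^2/2h$. The power series gives ${}_1F_1(a;1;z)\ge a(e^z-1-z)/z$ for $a>0$. For $r=4m$ we have $z=8N$. So $|u(x)|$ is at most $e^{-2N}$ times the mean of $|u|$ on this circle. Minkowski's inequality gives $\|e^\Psi u\|_{L^2(t>4m)}\le Ce^{-2N}\|e^\Psi u\|_{L^2(\Omega)}$, and the lemma follows.\eop

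Let $\mathcal B$ be $\mathcal B_1$ or $\mathcal B_2$. Put $\epsilon=Nm$ if $\mathcal B=\mathcal B_2$ and $\alpha>\frac13$, and $\epsilon=1$ otherwise. In all cases $\epsilon^{1/2}/m\asymp h^{-\beta}$, with $\beta$ as in Theorem~\ref{T4}.

\begin{lem}\label{Lkey}
For each neighborhood $\mathcal V_0$ of $\mathcal B$ in $\pO$, there is $\eta>0$ such that, for small $h$ and all $\psi\in H^1(\Omega)$ supported in $\{t\le8m\}$,
$$(1-\eta\epsilon)\big(\|L_A\psi\|^2+\lambda\|\psi\|^2\big)+\mathfrak b(\psi)\ge-h^2N\int_{\mathcal V_0}|\psi|^2d\sigma .$$
\end{lem}
\pf By (\ref{Nexp}) and compactness, we have outside $\mathcal V_0$
\begin{equation}\label{Vbig}
V\ge N/C\quad\text{if }\mathcal B=\mathcal B_1,\qquad V\ge Nm/C\quad\text{if }\mathcal B=\mathcal B_2 .
\end{equation}
Suppose that $\epsilon=1$. We apply (\ref{pot}) with $b=E_1+4\eta$, and note that $\Lambda(b-2\eta)\le(1-\eta)\lambda$. Since $E_1-\frac12\le C(Nm^2)^{1/3}$, the function $V+\frac12-b$ is nonnegative outside $\mathcal V_0$ if $\eta$ is small. It is at least $-N$ everywhere. The case $\epsilon=Nm$ is proved in Section~\ref{Cur}.\eop

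\noindent{\bf Proof of Theorem~\ref{T4}.} A real Agmon weight would cost far more energy than $\lambda$, so we use a holomorphic one. Let $\mathcal V$ be an open neighborhood of $\mathcal B$. Each component of a fixed collar of $\pO$ is conformally a cylinder. Using real trigonometric polynomials, we find $\varphi$ holomorphic in this collar and real on $\pO$, with $\varphi<0$ on $\mathcal B$ and $\varphi>2$ on $\pO\setminus\mathcal V$. Extend $\varphi|_\pO$ smoothly and add a large multiple of $t$. This gives a real Lipschitz function $\varphi_1$ on $\overline\Omega$ with $\varphi_1\ge1$ outside $\mathcal V$.

Let $\eta$ correspond to $\mathcal V_0=\pO\cap\{\varphi<0\}$, and put
$$\Phi=c_1\epsilon^{1/2}\varphi/m,\qquad\Psi=c_1\epsilon^{1/2}\varphi_1/m,\qquad\chi_1=\chi(t/8m),\qquad\psi=\chi_1e^\Phi u .$$
For a small constant $c_1>0$, we have $|\Phi-\Psi|\le1$ and $\cos(2\,{\rm Im}\,\Phi)\ge1-\eta\epsilon/3$ in $\{t\le8m\}$.

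Test the eigenvalue equation with $\chi_1^2e^{2\Phi}u$ and take the real part. The boundary term is $\mathfrak b(\psi)$, because $\Phi$ is real on $\pO$. Put $\mathsf a=\chi_1e^\Phi L_Au$ and $\mathsf c=L_A\psi-\mathsf a$. Since $\Phi$ is holomorphic, $|\mathsf c|=h|\nabla\chi_1||e^\Phi u|$, and
\begin{align*}
0&={\rm Re}\int e^{2i\,{\rm Im}\,\Phi}\big((\mathsf a+2\mathsf c)\bar{\mathsf a}+\lambda|\psi|^2\big)+\mathfrak b(\psi)\\
&\ge(1-\eta\epsilon)\|L_A\psi\|^2+(1-\eta\epsilon/3)\lambda\|\psi\|^2+\mathfrak b(\psi)-C\epsilon^{-1}\|\mathsf c\|^2 .
\end{align*}
By Lemma~\ref{Ldec}, $\|\mathsf c\|^2\le Ce^{-4N}\|\psi\|^2=o(\epsilon^2\lambda)\|\psi\|^2$. Lemma~\ref{Lkey} and (\ref{mass}) now give
$$\tfrac12\eta\epsilon\lambda\|\psi\|^2\le h^2N\int_{\mathcal V_0}|u|^2d\sigma\le CN\lambda .$$
By Lemma~\ref{Ldec} again, $\|e^\Psi u\|^2\le CN/\epsilon$. Since $\Psi\ge h^{-\beta}/C$ outside $\mathcal V$, the theorem follows.\eop

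\section{\label{Cur}Two-term asymptotics}

For $\alpha\le\frac13$, Theorem~\ref{T2} follows from Theorem~\ref{T1}, Lemma~\ref{LG} and (\ref{Nexp}). We now assume $\frac13<\alpha<\frac12$. Then $\epsilon=Nm\to0$, and the curvature effect is smaller than the error in (\ref{main}). Put $g=N^{1/2}$ and $\lambda_0=h(1-\Theta(g))\sim\Lambda(\frac12)$. Since $\Theta'\sim2g(1-\Theta)$, (\ref{Nexp}) reduces Theorem~\ref{T2} to
\begin{equation}\label{goal}
\lambda=\lambda_0(1+o(\epsilon)).
\end{equation}

\subsection{Comparison with a flat cylinder}

For $\psi$ supported in $\{t\le8m\}$, we write
\begin{gather*}
\mathcal N=\lambda_0\|\psi\|^2,\qquad\mathcal I=h^2\int_\pO|\psi|^2d\sigma,\qquad\mathcal E=\|L_A\psi\|^2+\lambda_0\int_{\Omega\setminus\mathcal T}|\psi|^2,\\
\mathcal R=Q(\psi)+\mathcal N-h^2\int_\pO V|\psi|^2d\sigma .
\end{gather*}
Subtracting the last term amounts to replacing $\delta$ by $p$ in $Q$.

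In $\{0<t<10m\}$, solve $\Delta Y=0$ and $\Delta W=|\nabla Y|^2-1$, with the boundary values of $Y_0=t+\kappa t^2/2$ and $W_0=\kappa(t^3-m^2t)/3$. We have $\Delta Y_0=\mathcal O(m)$ and $\Delta W_0=2\kappa t+\mathcal O(m^2)$. The maximum principle and rescaled gradient estimates give successively
$$|Y-Y_0|+m|\nabla(Y-Y_0)|\le Cm^3,\qquad|W-W_0|+m|\nabla(W-W_0)|\le Cm^4 .$$
Choose $X$ so that $X+iY$ is holomorphic. Each component of $\{t\le8m\}$ is mapped into a half-cylinder of period $\asymp1$. In these coordinates the field $a$ of (\ref{conj}) has curl $1$. With $v=e^{-W/h}\psi$, put
$$\mathcal R_0=\int\big(|L_av|^2+\lambda_0|\nabla Y|^2|v|^2\big)dx+h\int_\pO\big(j_a(v)+m|\nabla Y||v|^2\big)ds .$$
By (\ref{id0}) and conformal invariance, this is the magnetic form of the flat half-cylinder with boundary term $hm\int|v|^2dX$, shifted by $-h\Theta(g)$. Fourier series in $X$ show that $\mathcal R_0\ge0$.

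We have $W/h=\mathcal O(\epsilon)$ everywhere and $W/h=o(\epsilon)$ in $\mathcal T$. Also $|\nabla Y|=1+o(\epsilon)$, and $p-\partial_tW-m|\nabla Y|=\mathcal O(m^3)$ on $\pO$. By (\ref{conj}), there is a constant $C_0$ such that
\begin{equation}\label{comp}
|\mathcal R-\mathcal R_0|\le C_0\epsilon\,\mathcal E+o(\epsilon)(\mathcal N+\mathcal I).
\end{equation}

\subsection{Upper bound}

Put $X=0$ at a zero of $V$, so that $V\le CNX^2$ on that component, and let $K=N^{1/4}m^{-1/2}$. As in (\ref{mom}), now with a real even profile, there is a real trigonometric polynomial $P$ with frequencies in $[-K,K]$, $\int P^2dX=1$ and $\int X^2P^2dX\le CK^{-2}$. In a gauge $a=(h\theta_0-Y)dX$, take
$$v=\chi(Y/6m)\,P(X+iY)\,e^{i\theta_1(X+iY)}e^{i(\theta_0-\xi h^{-1/2})X}\varphi_g(h^{-1/2}Y),$$
where $\theta_1=\mathcal O(1)$ is chosen to make $v$ periodic. Since $P$ is real, Parseval's formula gives, for $Y\le6m$,
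$$\int|P(X+iY)|^2e^{-2\theta_1Y}dX=1+\mathcal O(m+m^2K^2)=1+o(\epsilon).$$
The boundary term of $\mathcal R_0$ is $-h^{3/2}(\xi-g)\varphi_g(0)^2(1+\mathcal O(m))$. The cut-off costs $\mathcal O(e^{-3N})$, since $\varphi_g\le G$. So (\ref{1D}) gives $\mathcal R_0=o(\epsilon)\mathcal N$.

Outside $\mathcal T$ we have $|h^{-1/2}Y-\xi|\ge N^{1/8}/2$, because $m^2=o(h^{1/2})$. Lemma~\ref{LG} then gives $\mathcal E=o(\mathcal N)$ and $\mathcal I=\mathcal O(\mathcal N)$. Finally, $h^2\int V|\psi|^2d\sigma\le CNK^{-2}\mathcal I=o(\epsilon)\mathcal N$. By (\ref{comp}), $Q(\psi)+\mathcal N\le o(\epsilon)\mathcal N$, and therefore
\begin{equation}\label{half}
\lambda\ge\lambda_0(1-o(\epsilon)).
\end{equation}

\subsection{Lower bound}

For $\eta_1\in\,]0,\frac1{10}[$, (\ref{pot}) with $b=\frac12+4\eta_1$ gives $\mathcal R\ge\frac15\mathcal E+\eta_1\mathcal N-4\eta_1\mathcal I$. Multiply this by $10C_0\epsilon$, and add the lower bound for $\mathcal R$ given by (\ref{comp}) and $\mathcal R_0\ge0$. With $\eta=9C_0\eta_1$, we get for small $h$
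\begin{equation}\label{fine}
\mathcal R\ge\eta\epsilon\big(\|L_A\psi\|^2+\mathcal N-5\mathcal I\big).
\end{equation}
Here $\eta$ is arbitrarily small. Together with (\ref{half}) and (\ref{Vbig}), this proves the remaining case of Lemma~\ref{Lkey}, with $\eta/2$ in place of $\eta$.

Now take $\psi=\chi_1u$, where $u$ is the ground state. By Lemma~\ref{Ldec}, $\|\psi\|\to1$ and
$$Q(\psi)+\lambda\|\psi\|^2=h^2\|u\nabla\chi_1\|^2=\mathcal O(e^{-4N}).$$
From (\ref{fine}), (\ref{mass}) and $V\ge0$ we get $\lambda_0-\lambda\ge-C\eta\epsilon\lambda$, with $C$ independent of $\eta$. This proves (\ref{goal}), and the proofs of Theorems~\ref{T2} and \ref{T4} are complete.\eop

\section{\label{Neg}Transition to the Dirichlet condition}

We prove Theorem~\ref{T5}. For $u=e^{W/h}v$, (\ref{id0}) and (\ref{conj}) give
\begin{equation}\label{id2}
Q(u)=\int_\Omega(e^{2W/h}-1)|L_av|^2+\|\Pi_av\|^2-h\int_\Omega(1+\Delta W)|v|^2+h\int_\pO(\delta-\partial_tW)|v|^2ds .
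\end{equation}
For $W=w_{S_h}$, only the third term can be negative, and $1+\Delta W$ is the indicator function of $\{W=S_h\}$. Hence $Q(u)\ge-he^{-2S_h/h}\|u\|^2$, which is the first assertion.

\emph{Case (a).} Here $S_*<\max\phi$, by continuity of $p_S$. Fix $S\in\,]S_*,\max\phi]$. There are $x_1\in\pO$ and $\eta>0$ with $(1-\eta)p_S(x_1)>\gamma(x_1)$. Take $W=(1-\eta)w_S$. Then $\curl a\ge\eta$, with equality near $\pO$. We extend $a$ as in Lemma~\ref{LH}.

In a suitable gauge near $x_1$, $L_a$ annihilates $e^{-\eta|x-x_1|^2/4h}$. Let $v_1$ be this Gaussian, cut off in a small fixed disc. Then $L_av_1$ is exponentially small. By Lemma~\ref{LH} and interior ellipticity, there is $z$, exponentially small in $H^1(\Omega)$, with $L_a(v_1-z)=0$. Let $u=e^{W/h}(v_1-z)$. Since $|j_a(v_1)|\le C|x-x_1||v_1|^2$, (\ref{conj}) gives $Q(u)=\mathfrak b(u)\le-h^{3/2}/C$. Also $\|u\|^2\le Ce^{2S/h}$. So $h-\mu^{(1)}\ge h^{3/2}e^{-2S/h}/C$, and we let $S\to S_*$.

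\emph{Case (b).} Here $S_*=\max\phi$, and we take $W=\phi$ in (\ref{id2}). For small $h$, the function $(\delta-\partial_t\phi)/h$ is bounded below by a fixed continuous $\zeta\ge0$ with $\zeta\not\equiv0$. The diamagnetic and Poincar\'e inequalities give
$$Q(u)\ge h^2\Big(\|\nabla|v|\|^2+\int_\pO\zeta|v|^2ds\Big)\ge\frac{h^2}C\|v\|^2\ge\frac{h^2}Ce^{-2S_*/h}\|u\|^2 .$$
The opposite estimate follows from $\mu^{(1)}\le\lambda^D$ and (\ref{Dir}).\eop

In the excluded case $\alpha=0$, $\gamma\equiv|\nabla\phi|$, (\ref{id2}) gives $\mu^{(1)}\ge h$. Equality holds if $\Omega$ is simply connected, since $a$ is then a gradient.

\section{Conclusion}

With Theorem~\ref{T1} and Ref.~\onlinecite{K06}, the leading term of $h-\mu^{(1)}$ is known for all $\alpha>0$ and all smooth $\gamma$. In the regime (\ref{reg}) the ground states live on the free boundary of an obstacle problem, near the points that minimize first $\gamma$ and then the curvature. The ground state energy crosses the Landau level at $\alpha=0$, at a threshold given by $|\nabla\phi|$ on $\pO$. For $\alpha\le0$ we have obtained the exponential rate only, and not the prefactor.

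\appendix
\section{\label{App}The obstacle problem near the boundary}

We use two classical results. First \cite{Fr}, $w_S\in C^{1,1}(\overline\Omega)$, $0\le w_S\le S$ and $-\Delta w_S=\mathbf 1_{\omega_S}$. Second, by the theorems of Caffarelli \cite{Ca} and Kinderlehrer--Nirenberg \cite{KN}, there are universal constants $\eta_0$ and $C_j$ with the following property.

\smallskip
\noindent(R) \emph{If $U\ge0$ solves $\Delta U=\mathbf 1_{\{U>0\}}$ in the unit disc and $|U-\frac12(x_2)_+^2|\le\eta_0$, then, in the disc of radius $\frac12$, $\{U>0\}=\{x_2>f(x_1)\}$ with $\|f\|_{C^j}\le C_j$ for all $j$.}
\smallskip

Let $w_\pm\in C^{1,1}(\overline\Omega)$ vanish on $\pO$. The maximum principle, in $\omega_S$ and in $\{w_+<S\}$ respectively, shows that
\begin{equation}\label{cmp}
w_-\le S,\ \Delta w_-\ge-1\ \Rightarrow\ w_-\le w_S;\qquad\Delta w_+\le-1\text{ in }\{w_+<S\}\ \Rightarrow\ w_S\le w_+ .
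\end{equation}
For $S<S'$ this gives $w_S\le w_{S'}\le(S'/S)w_S$. So $p_S$ is nondecreasing and continuous in $S$. Also $w_S=\phi$ for $S=\max\phi$. Together with (i) below, this shows that $S_h$ is well defined when $\gamma_0>0$, that $S_h\to0$ if $\alpha>0$, and that $\min(h^\alpha\gamma-p_{S_h})=0$ if $S_h<\max\phi$.

\begin{prop}\label{PA}
Let $m=\sqrt{2S}\to0$.\\
(i) There are asymptotic expansions $p_S\sim\sum_{j\ge1}P_jm^j$ and $\rho_S\sim\sum_{j\ge1}jP_jm^{j-2}$ in $C^\infty(\pO)$, with $P_1=1$ and $P_2=-\kappa/3$.\\
(ii) $\omega_S=\{0<t<r(s)\}$, where $r$ is smooth, $r=m+\mathcal O(m^2)$ and $r^{(j)}=o(m^{1-j})$ for $j\ge1$.\\
(iii) Uniformly in $\omega_S$, we have $m|\nabla y_S|\to1$, $|\nabla^jy_S|\le C_jm^{-j}$, $w_S\ge Sy_S$ and $S-w_S=(1+o(1))S(1-y_S)^2$.
\end{prop}
\pf Near $\pO$ we have $\Delta=\partial_t^2-\kappa(1-t\kappa)^{-1}\partial_t+((1-t\kappa)^{-1}\partial_s)^2$. For $x=t/m\in[0,2]$ and $J\ge1$, consider
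$$d=m\Big(1-x+\sum_{j=1}^Jm^jd_j(s,x)\Big),\qquad d_j(s,0)=0 .$$
In $\Delta(d^2/2)$, the coefficient of $m^0$ is $1$. The coefficient of $m^j$ is $\partial_x^2((1-x)d_j)$ plus a polynomial in $x$ determined by $d_1,\dots,d_{j-1}$. There is a unique polynomial $d_j$ that makes it vanish, since $(1-x)d_j$ must vanish at $0$ and $1$. For $j=1$ the equation is $\partial_x^2((1-x)d_1)=-\kappa(1-x)$, so $d_1=\kappa(2x-x^2)/6$.

Let $U_m=\frac12(d_+)^2$, extended by zero. It is of class $C^{1,1}$, and $\Delta U_m=(1+\mathcal O(m^{J+1}))\mathbf 1_{\{U_m>0\}}$. So (\ref{cmp}) applies to
$$w_\pm=S-(1\pm m^J)U_{m_\pm},\qquad m_\pm=m(1\pm m^J)^{-1/2}.$$
Comparing normal derivatives gives the expansion of $p_S$ in $C^0$, to any order. We also get $\Gamma_S\subset\{|t-m|\le Cm^2\}$ and $S-w_S=\frac12(m-t)_+^2+\mathcal O(m^3)$.

After a dilation, (R) applies to $S-w_S$ in the discs of radius $m/2$ centered on $\{t=m\}$. The resulting graphs are bounded in every $C^j$ and are $\mathcal O(m)$-close to a line. Interpolation gives (ii).

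Now dilate by $1/m$ around any point of $\pO$. By (ii), $\omega_S$ converges locally smoothly to the strip $\{0<x_2<1\}$. By the Schauder estimates and the uniqueness of bounded solutions in the strip, $y_S$ and $(S-w_S)/m^2$ converge to $x_2$ and $\frac12(1-x_2)^2$, with all derivatives and up to the boundary. The functions $S-w_S$ and $S(1-y_S)^2$ vanish on $\Gamma_S$ with their gradients, and their Hessians differ by $o(1)$. Finally, $w_S-Sy_S$ is superharmonic in $\omega_S$ and vanishes on $\partial\omega_S$. This proves (iii).

For any $S'>0$, the function $w_{S'}-w_S-(S'-S)y_S$ is subharmonic in $\omega_S$ and nonpositive on $\partial\omega_S$. Hence $p_{S'}-p_S\le(S'-S)\rho_S$. Take $S'=S\pm m^J$ with $J$ large, and use the expansion of $p$ to order $2J$. This gives the expansion of $\rho_S$ in $C^0$, with error $\mathcal O(m^{J-3})$. The Schauder estimates above bound the $j$-th derivatives of $p_S$ and $\rho_S$ by $C_jm^{-1-j}$. By interpolation, both expansions hold in $C^\infty$.\eop

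\end{document}
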